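\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{restated}{Theorem~\ref{thm:main}}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\ex}{ex}
\newcommand{\msc}{\textsc{Min-Sum Cycle Packing}}
\newcommand{\msedc}{\textsc{Min-Sum Edge-Disjoint Cycle Packing}}
\newcommand{\mvc}{\textsc{Min-Vector Cycle Packing}}

\title{Packing Short Cycles by Shattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bentert et al.\ [SODA 2025] proved that one can decide in $n^{\OO(k^6)}$ time
whether a weighted undirected graph has $k$ vertex-disjoint, or $k$
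edge-disjoint, cycles of total length at most $\ell$. We give a short proof of
their theorem. It rests on a lemma that does not mention weights: among
sufficiently many paths in a graph, there are two whose union contains $2k$
vertex-disjoint cycles, and $n^{\OO(k\log k)}$ paths suffice. The lemma follows
in a few lines from the Sauer--Shelah lemma. The resulting algorithm runs in
$n^{\OO(k^2\log k)}$ time, and a variation runs in $n^{\OO(k\log k)}$ time.
\end{abstract}

\section{Introduction}

This paper is about the problem below.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\msc\\[3pt]
\begin{tabular}{@{}lp{0.85\textwidth}@{}}
\emph{Input:} & An $n$-vertex graph $G$, edge weights
$w\colon E(G)\to\mathbb{Z}_{>0}$, and integers $k\ge1$ and $\ell\ge0$.\\
\emph{Task:} & Determine if $G$ has $k$ vertex-disjoint cycles whose lengths
add up to at most $\ell$.
\end{tabular}
\end{minipage}}
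\end{center}
In \msedc, the cycles only have to be edge-disjoint.

The main theorem of Bentert, Fomin, Golovach, Korhonen, Lochet, Panolan,
Ramanujan, Saurabh, and Simonov~\cite[Theorem~1]{BFG} solves both problems in
$n^{\OO(k^6)}$ time. We give a simpler proof, which also yields a smaller
exponent. (Inside $\OO$-notation, $\log k$ stands for $\log_2(2k)$.)

\begin{theorem}\label{thm:main}
There are deterministic $n^{\OO(k^2\log k)}$-time algorithms for \msc{} and
\msedc.
\end{theorem}

As in~\cite{BFG}, the result carries over to \mvc, where the $i$th cycle has
its own length bound $\ell_i$ (Corollary~\ref{cor:vector}).

Bentert et al.\ asked whether their running time can be lowered, for example
to $n^{\OO(k)}$. A second use of our argument, which is not needed for
Theorem~\ref{thm:main}, comes within a logarithmic factor of that exponent.

\begin{theorem}\label{thm:fast}
There are deterministic $n^{\OO(k\log k)}$-time algorithms for \msc{} and
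\msedc.
\end{theorem}

\paragraph{Remark on the weights.}
Our algorithms only add and compare weights. Like the algorithm of~\cite{BFG},
they are strongly polynomial for each fixed $k$, and they work for positive
real weights on a real RAM.

\subsection{Overview of the methods}

We keep the outer framework of~\cite{BFG}. One lists the paths of length at
most $\ell$. If there are few, exhaustive search solves the problem. The
difficulty is to prove that if there are many, then the answer is yes.

Bentert et al.\ prove this by describing every such path in a no-instance.
They fix a maximal packing of cycles of length at most $\ell/k$ and cut the
path into segments relative to it. They bound the number of segments by
sorting chords into three patterns, using the Erd\H{o}s--Szekeres theorem, and
building cycles for each pattern. They then bound the number of choices for a
segment by a girth argument.

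Our proof has none of these steps. A large family of paths shatters a large
set $S$ of edges. So some path $P$ uses all of $S$, and another path $Q$ uses
exactly every second edge of $S$, in the order given by $P$. The graph
$P\cup Q$ has maximum degree at most four, and it stays connected when the
skipped edges are deleted. It therefore has many more edges than vertices, and
so it contains $2k$ disjoint cycles. Their total length is at most $2\ell$,
and the $k$ shortest are a solution.

\subsection{Related Work}

The closest earlier work is~\cite{BFG}. Besides the framework, we borrow from
it the step of keeping the shorter half of $2k$ cycles and the branching in
Corollary~\ref{cor:vector}. That paper also proves that both problems are
W[1]-hard parameterized by $k$, and it gives algorithms for packing shortest
cycles in planar graphs. We do not revisit those results. Agrawal et
al.~\cite{AFG} recently showed that W[1]-hardness persists when all $k$ cycles
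must be shortest cycles.

Shattering by the paths of a graph was studied by Kranakis et al.~\cite{KKR}.
Abraham et al.~\cite{ADF} showed that unique shortest paths have VC-dimension
at most two: of three vertices on such a path, no other such path contains the
outer two and skips the middle one. Our choice of $P$ and $Q$ is a longer
version of this alternation. We are not aware of an earlier application of it
to cycle packing.

\section{Preliminaries}

\paragraph{Graphs.}
The input graph $G$ is simple and has $n$ vertices and $m$ edges. Paths are
subgraphs with at least one edge, so a path is determined by its edge set. The
\emph{length} of a subgraph is the sum of its edge weights. For an edge set
$R$, the graph $F-R$ is obtained from $F$ by deleting the edges of $R$ and
keeping all vertices. The \emph{excess} of $F$ is $\ex(F)=|E(F)|-|V(F)|$. A
graph with $c$ components has excess at least $-c$. In a multigraph, a loop
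contributes two to the degree, and loops and pairs of parallel edges count as
cycles.

\paragraph{Set systems.}
A family $\cF$ of sets \emph{shatters} a set $S$ if every subset of $S$ equals
$A\cap S$ for some $A\in\cF$.

\medskip
We need two textbook facts. Neither the statements nor their proofs are new;
the proofs are included so that the paper relies on no outside result. The
first is the Sauer--Shelah lemma, with the argument usually credited to
Pajor~\cite{Paj}.

\begin{proposition}[\cite{Sau,She}]\label{prop:sauer}
A family of more than $(m+1)^d$ subsets of an $m$-element set shatters a set
of size $d+1$.
\end{proposition}

\begin{proof}
At most $(m+1)^d$ subsets have size at most $d$, and subsets of shattered sets
are shattered. So it suffices to show, by induction, that a nonempty family
$\cF$ shatters at least $|\cF|$ sets. A family with one member shatters
$\emptyset$. Otherwise, split $\cF$ into two nonempty families according to
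whether a member contains some element $x$. Neither part shatters a set
containing $x$. If a part shatters $S$, then so does $\cF$, and if both parts
do, then $\cF$ also shatters $S\cup\{x\}$. Hence $\cF$ shatters at least as
many sets as the two parts do in total.
\end{proof}

The second is the greedy packing bound of Erd\H{o}s and P\'osa, in a
bounded-degree form; compare~\cite[Section~2.3]{Die}. We do not optimize the
constant.

\begin{proposition}[cf.~\cite{EP}]\label{prop:ep}
Let $t\ge1$ and $0\le p\le 2^t$ be integers. A multigraph $F$ with maximum
degree at most four and $\ex(F)\ge 32pt$ contains $p$ vertex-disjoint cycles.
\end{proposition}

\begin{proof}
We use induction on $|V(F)|+|E(F)|$ and may assume $p\ge1$. We are done by
induction if we can delete an edge while keeping $\ex(F)\ge32pt$, delete a
vertex of degree at most one, or suppress a vertex of degree two that has no
loop. (The last two operations do not decrease the excess.) So assume that
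$\ex(F)=32pt$, and that $F$ has a loop or has minimum degree at least three.

Then $F$ has a cycle $C$ with $c\le16t$ edges. Indeed, if there is no loop,
then $2|E(F)|\ge3|V(F)|$, so $|V(F)|\le2\ex(F)=64pt\le2^{6+2t}\le2^{8t}$. From
any vertex there start more than $2^{8t}$ non-backtracking walks with $8t$
edges. Two of them end at the same vertex, and their union contains a cycle.

Deleting $V(C)$ removes $c$ vertices and at most $3c$ edges, so the excess
drops by at most $2c\le32t$. Induction gives $p-1$ further cycles.
\end{proof}

\section{\msc{} is in XP}

From now on, let
\[
t=\lceil\log_2(2k)\rceil,\qquad s=64kt+1,\qquad N=(m+1)^{2s}=n^{\OO(k\log k)}.
\]
The following lemma is the combinatorial core of the proof.

\begin{lemma}\label{lem:two}
Every family of more than $N$ paths in $G$ has two members whose union
contains $2k$ vertex-disjoint cycles.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:sauer}, the edge sets of the paths shatter a set $S$
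of $2s+1$ edges. Take a path $P$ in the family that contains all of $S$, and
call these edges $e_0,e_1,\dots,e_{2s}$ in their order along $P$. Let
$R=\{e_1,e_3,\dots,e_{2s-1}\}$. Take a path $Q$ in the family with
$E(Q)\cap S=S\setminus R$, and put $F=P\cup Q$.

The path $Q$ lies in $F-R$, and each component of $P-R$ contains one of the
edges $e_0,e_2,\dots,e_{2s}$ of $Q$. Hence $F-R$ is connected, and
\[
\ex(F)=\ex(F-R)+s\ge s-1=32\cdot2k\cdot t.
\]
As a union of two paths, $F$ has maximum degree at most four. Now apply
Proposition~\ref{prop:ep} with $p=2k$.
\end{proof}

We can now prove the main theorem, which we recall.

\begin{restated}
There are deterministic $n^{\OO(k^2\log k)}$-time algorithms for \msc{} and
\msedc.
\end{restated}

\begin{proof}
Assume $k\le m$, since otherwise the answer is no. Call a path or cycle
\emph{short} if its length is at most $\ell$. List the short paths by
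backtracking from every vertex, appending one edge at a time. Subpaths of
short paths are short, so the search visits each short path exactly twice,
once from each end, and spends polynomial time per visit. Stop if more than
$2N$ visits occur.

If the search is stopped, there are more than $N$ short paths. By
Lemma~\ref{lem:two}, the union of two of them contains $2k$ vertex-disjoint
cycles. These have total length at most $2\ell$, so the $k$ shortest have
total length at most $\ell$. The answer is yes for both problems.

Otherwise we have all short paths, and there are at most $N$ of them. Every
short cycle is a short path plus the edge joining its ends, so we obtain the
list of all short cycles, of which there are at most $N$. Test every choice of
$k$ of them for total length and for vertex- or edge-disjointness. The running
time is $N^k\cdot n^{\OO(1)}=n^{\OO(k^2\log k)}$.
\end{proof}

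The algorithm can also output the cycles. If the search is stopped, try all
pairs of listed paths to find $P$ and $Q$ with $\ex(P\cup Q)\ge s-1$. Then
follow the proof of Proposition~\ref{prop:ep}, which takes polynomial time.

\begin{corollary}\label{cor:vector}
\mvc{} and its edge-disjoint version are solvable in $n^{\OO(k^2\log k)}$ time.
\end{corollary}

\begin{proof}
Let $\ell_1$ be the smallest bound, and run the search above with
$\ell=\ell_1$. If it is stopped, there are $k$ vertex-disjoint cycles of
length at most $\ell_1$ each, and the answer is yes. Otherwise, branch on the
at most $N$ choices for the first cycle, delete its vertices (or its edges),
and recurse with the remaining $k-1$ bounds. The recursion has depth at most
$k$ and branches at most $N$ ways at each step.
\end{proof}

\section{A faster algorithm}

To prove Theorem~\ref{thm:fast}, we shatter with unions of cycles in place of
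paths. Fix one of the two problems, and let \emph{disjoint} mean
vertex-disjoint or edge-disjoint accordingly. For edge-disjoint cycles,
Proposition~\ref{prop:ep} holds without the degree bound. That bound was used
only in the last step of the proof, where we now delete $E(C)$ instead of
$V(C)$ and the excess drops by at most $16t$.

For $1\le j\le k$, let $\cU_j$ be the family of subgraphs of $G$ that have
length at most $\ell$ and are unions of $j$ disjoint cycles. Let $r=64kt+2k$
and $M=(m+1)^{2r+k}$.

\begin{lemma}\label{lem:unions}
If $|\cU_j|>M$ for some $j\le k$, then $G$ has $k$ disjoint cycles of total
length at most $\ell$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:sauer}, the edge sets of the members of $\cU_j$
shatter a set $S$ with $|S|>2r+k$. Take $A=C_1\cup\dots\cup C_j$ in $\cU_j$
containing $S$. On each $C_i$, number the edges of $S$ by $1,2,\dots$ in
cyclic order, and let $R$ consist of all edges that get an even number. Then
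$|R|\ge(|S|-j)/2\ge r$. Take $B\in\cU_j$ with $E(B)\cap S=S\setminus R$, and
put $F=A\cup B$.

If $C_i$ has an edge in $R$, then every component of $C_i-R$ contains an edge
of $B$. So every component of $F-R$ contains a component of $B$ or a whole
cycle $C_i$. Thus $F-R$ has at most $2k$ components, and
$\ex(F)\ge r-2k=64kt$. In the vertex-disjoint case, $F$ also has maximum
degree at most four. In both cases $F$ contains $2k$ disjoint cycles by
Proposition~\ref{prop:ep}. Since $F$ has length at most $2\ell$, the $k$
shortest of them are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
As in the proof of Theorem~\ref{thm:main}, assume $k\le m$, and either answer
yes or compute $\cU_1$, which then has at most $N$ members. For
$j=1,\dots,k-1$, answer yes if $|\cU_j|>M$; this is correct by
Lemma~\ref{lem:unions}. Otherwise compute $\cU_{j+1}$: unite each member of
$\cU_j$ with each cycle of $\cU_1$ disjoint from it, keep the results of
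length at most $\ell$, and remove duplicates by sorting. At the end, answer
yes exactly when $\cU_k\ne\emptyset$. The running time is
$MN\cdot n^{\OO(1)}=n^{\OO(k\log k)}$.
\end{proof}

\section{Conclusion}

Both min-sum cycle packing problems are in XP because a large family of paths
contains two that alternate many times. The question from~\cite{BFG} of
whether $n^{\OO(k)}$ time is possible remains open. Our logarithmic factor
comes only from Proposition~\ref{prop:ep}, and cubic graphs of logarithmic
girth show that it cannot be removed there.

\end{document}
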